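\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Bc}{\mathcal{B}_c(\mathcal{G})}
\newcommand{\Cc}{C_c(\mathcal{G})}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\par\nopagebreak\noindent}

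\title{KMS weights on the $C^*$-algebras of locally compact groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all KMS weights for the flow on $C^*(\G)$ induced by a continuous groupoid homomorphism $c:\G\to\R$, where $\G$ is any second countable locally compact groupoid with a Haar system. This removes the \'etale hypothesis from Neshveyev's Theorem and from Christensen's extension of it to weights.
\end{abstract}

\maketitle

\section{Introduction}

Many $C^*$-dynamical systems come from a groupoid $\G$ and a continuous homomorphism $c:\G\to\R$. Renault found that their equilibrium states are governed by quasi-invariant measures on the unit space \cite[Proposition II.5.4]{Re1}. For second countable Hausdorff \'etale groupoids Neshveyev obtained a complete answer: a KMS state consists of such a measure and an invariant field of traces on the isotropy groups \cite[Theorem 1.3]{N1}. Following a special case in \cite{CT}, Christensen proved the same for KMS weights \cite[Theorem 6.3]{Ch}. There are now versions for non-Hausdorff groupoids \cite{NS}, for twists and Fell bundles \cite{AS,HH}, and under weaker countability assumptions \cite{N2}; see also \cite{MS}.

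All these extensions concern \'etale groupoids. They therefore do not apply to actions of non-discrete groups or to general Lie groupoids. In that setting weights can be constructed from transverse measures \cite{Co,AAS}, but we know of no description of all KMS weights, or of all densely defined traces. The \'etale proofs rest on the facts that $C_0(\G^{(0)})$ lies in $C^*(\G)$ and that every KMS weight is finite on $\Cc$. Both fail in general, and a densely defined trace can be infinite on $f^**f$ for every non-zero $f\in\Cc$.

In this paper we
\begin{itemize}
\item prove Neshveyev's Theorem for weights on every second countable locally compact groupoid with a Haar system, Hausdorff or not (Theorem \ref{main}),
\item deduce that the \'etale statement holds unchanged for principal groupoids and for holonomy groupoids of foliations, and describe the KMS states and the KMS weights on reduced and twisted algebras (Corollaries \ref{cdisc}--\ref{cquot}), and
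\item find the extremal KMS weights for actions of locally compact abelian groups (Theorem \ref{tab}).
\end{itemize}
No finiteness condition is imposed on the weights beyond being densely defined. Second countability cannot be dropped from Theorem \ref{main} as stated, see Remark \ref{rsharp}. We do not treat general Fell bundles, so the results of \cite{AS,HH,N2} are not all contained in ours.

The proof has two main ingredients. The first is Proposition \ref{psub}, which says that a KMS weight stays densely defined on invariant subalgebras. It takes the place of \cite[Proposition 3.1]{Ch}, and its proof uses the passage from KMS weights to traces on a crossed product, as in \cite{KK,Th}. The second is a Borel decomposition of the unit space into plaques. This is a form of Ramsay's theorem on lacunary sections \cite{Ra}, which goes back to \cite{FHM,Ke}, and we prove the version we need in Section \ref{splaque}. Together they show that every KMS weight has a conditional expectation onto the part of $\G$ that stays inside the plaques, where the weight can be read off. The resulting formula \eqref{ePsi} combines Connes' trace on random operators \cite{Co} with the induction of KMS weights in \cite{LN}.

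\section{Background}

\subsection{Groupoid $C^*$-algebras}
We refer to \cite{Re1,MW}. Throughout, $\G$ is a second countable, locally compact, locally Hausdorff groupoid with Hausdorff unit space $X$ and Haar system $\{\lambda^x\}_{x\in X}$. The fibres $\G^x=r^{-1}(x)$ and $\G_x=s^{-1}(x)$ are Hausdorff, and $\lambda_x$ is the image of $\lambda^x$ under inversion. We write $\G_x^y=\G^y\cap\G_x$, $\Gamma_x=\G_x^x$ and $\Iso=\bigcup_x\Gamma_x$. A subset of $\G$ is \emph{bounded} if it lies in a compact set. Since $\G$ is a countable union of compact metrizable sets, continuous maps from $\G$ to $X$ or $X\times X$ have Borel sections over their images.

The space $\Cc$ is the span of the spaces $C_c(O)$ with $O\subseteq\G$ open and Hausdorff, and $\Bc$ is the space of bounded Borel functions that vanish off a bounded set. Both are $*$-algebras under
\[
(f*f')(g)=\int f(k)f'(k^{-1}g)\,d\lambda^{r(g)}(k),\qquad f^*(g)=\overline{f(g^{-1})},
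\]
and $\Cc$ has an approximate identity for the inductive limit topology. One obtains $\Bc$ from $\Cc$ by repeatedly taking pointwise limits of uniformly bounded sequences that vanish off a common bounded set. We call an appeal to this fact a \emph{monotone class argument}. Put $A=C^*(\G)$. A continuous homomorphism $c:\G\to\R$ defines a flow $\alpha=\alpha^c$ on $A$ by $\alpha_t(f)=e^{itc}f$.

For a $\sigma$-finite Borel measure $\mu$ on $X$ put $\nu=\int\lambda^x\,d\mu(x)$ and $\nu^{-1}=\int\lambda_x\,d\mu(x)$. We call $\mu$ \emph{quasi-invariant} if $\nu\sim\nu^{-1}$, and then $D=d\nu/d\nu^{-1}$ is its Radon--Nikodym cocycle. Renault's disintegration theorem (\cite{Re2}, \cite[Theorem 7.8]{MW}) states that a non-degenerate representation $\pi$ of $A$ on a separable Hilbert space can be realised on $\int^\oplus H_x\,d\mu(x)$ by
\begin{equation}\label{edis}
\ip{\pi(f)\xi}{\zeta}=\int_\G f(g)\ip{U_g\xi(s(g))}{\zeta(r(g))}D(g)^{-1/2}\,d\nu(g).
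\end{equation}
Here $\mu$ is quasi-invariant, and $U_g:H_{s(g)}\to H_{r(g)}$ is a Borel family of unitaries with $U_{gk}=U_gU_k$ for all composable $g,k$. The measure can be replaced by any equivalent one. The same formula extends $\pi$ to a representation of $\Bc$ in $\pi(A)''$ which is bounded by the $I$-norm.

\subsection{The isotropy groups}
Fix a Borel neighbourhood $C$ of $X$ such that $C\cap r^{-1}(Y)$ is bounded for all compact $Y\subseteq X$. Let $\eta_x$ be the left Haar measure of $\Gamma_x$ with $\eta_x(C)=1$, regarded as a measure on $\G$. Choose Borel maps $h_n:X\to\G$ with $\{h_n(x)\}_n$ dense in $\Gamma_x$. Since $\eta_x$ is characterised by its support, its normalisation and invariance under all $h_n(x)$, the map $x\mapsto\eta_x$ has a Borel graph and is therefore Borel.

If $K$ is compact and $U\supseteq s(K\cap\Iso)$ is open, then finitely many open sets $O$ with $O^{-1}O\subseteq U$ cover $K\cap\Iso$. If there are $n$ of them, then $\eta_x(K\cap\Gamma_x)\le n\,\eta_x(U)$ for all $x$. It follows that
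\begin{equation}\label{ehaar}
\sup_{x\in X}\eta_x(K)<\infty,\qquad \inf_{x\in Y}\eta_x(U)>0
\end{equation}
for bounded Borel sets $K$, compact sets $Y\subseteq X$ and open sets $U\supseteq Y$.

Define $\delta(g)>0$ by requiring that $h\mapsto ghg^{-1}$ maps $\eta_{s(g)}$ to $\delta(g)\eta_{r(g)}$. Then $\delta$ is a Borel homomorphism, it is bounded on bounded sets by \eqref{ehaar}, and on $\Gamma_x$ it is the modular function. Thus $\delta^{-1}\eta_x$ is a right Haar measure, and $\tilde\eta_x=\delta^{-1/2}\eta_x$ is invariant under inversion. Let $u_h$ be the canonical unitary multipliers of $C^*(\Gamma_x)$. Let $\Ad_g:C^*(\Gamma_{s(g)})\to C^*(\Gamma_{r(g)})$ be the isomorphism given by $u_h\mapsto u_{ghg^{-1}}$, and write $\alpha$ also for the flow $u_h\mapsto e^{itc(h)}u_h$. For $f\in\Bc$ put
\[
P_x(f)=\int_{\Gamma_x}f(h)u_h\,d\tilde\eta_x(h)\in C^*(\Gamma_x).
\]
By \eqref{ehaar} and the Cauchy--Schwarz inequality, the family $P(f)=(P_x(f))_x$ is bounded. These families form a $*$-algebra.

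\begin{defn}
The \emph{isotropy algebra} $B$ is the $C^*$-subalgebra of $\prod_xC^*(\Gamma_x)$ generated by the elements $P(f)$ with $f\in\Cc$.
\end{defn}

The algebra $B$ is separable, carries the flow $\alpha$, and maps onto each $C^*(\Gamma_x)$.

Let $E_x$ be the module that induces representations from $\Gamma_x$ to $\G$, cf.\ \cite{IW}. It is the full Hilbert $C^*(\Gamma_x)$-module spanned densely by the restrictions $f_x=f|_{\G_x}$, $f\in\Cc$, with
\[
\ip{f_x}{f'_x}=P_x(f^**f').
\]
It also contains $f_x$ for $f\in\Bc$. Convolution defines a non-degenerate action of $A$ on $E_x$, and an action of $\Bc$ that is bounded by the $I$-norm. For $a\in A$ and $f,f'\in\Cc$ the family $\ip{f}{af'}=(\ip{f_x}{af'_x})_x$ lies in $B$, by continuity in $a$. For $g\in\G_x^y$ the formula $\xi u_g=\delta(g)^{-1/2}\xi(\,\cdot\,g^{-1})$ defines a bijection $E_y\to E_x$ which commutes with the left actions and satisfies
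\begin{equation}\label{etrans}
\ip{\xi u_g}{\zeta u_g}=\Ad_g^{-1}\ip{\xi}{\zeta}.
\end{equation}
For $g\in\Gamma_x$ this is the module action. Finally, for $\zeta\in C_c(\G_x)$ the rank one operator $|\zeta\rangle\langle\zeta|$ on $E_x$ is convolution by the function $F\in\Bc$ given by
\begin{equation}\label{erank}
F(g)=\int_{\Gamma_x}\zeta(gkh)\overline{\zeta(kh)}\,d\eta_x(h),\qquad k\in\G_x^{s(g)},
\end{equation}
when $s(g)$ is in the orbit of $x$, and by $F(g)=0$ otherwise.

\subsection{KMS weights}
As in \cite{Ch}, a \emph{$\beta$-KMS weight} for a flow $\alpha$ on a $C^*$-algebra is a densely defined, lower semicontinuous, $\alpha$-invariant weight $\psi$ such that
\[
\psi(a^*a)=\psi\big(\alpha_{-i\beta/2}(a)\alpha_{-i\beta/2}(a)^*\big)\qquad\text{for }a\in\Dom(\alpha_{-i\beta/2}).
\]
The zero weight is allowed. By a \emph{KMS weight} we mean a $1$-KMS weight. For the trivial flow these are the densely defined lower semicontinuous traces.

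We use the following standard facts, see \cite{Ku,Th} and \cite[Theorem 2.3]{Ch}. The left ideal $\N_\psi=\{a:\psi(a^*a)<\infty\}$ is stable under right multiplication by analytic elements. In particular a sum of two KMS weights is a KMS weight. A non-zero KMS weight has the form $\tilde\psi\circ\pi_\psi$, where $\pi_\psi$ is its GNS representation and $\tilde\psi$ is a normal semifinite faithful (n.s.f.) weight on the von Neumann algebra generated by $\pi_\psi$, whose modular group extends $\alpha_{-t}$. Conversely, a densely defined weight of this form is a KMS weight. Hence KMS weights that vanish on an invariant ideal descend to KMS weights on the quotient. It also follows that a KMS weight $\varphi$ on $C^*(\Gamma_x)$ satisfies
\begin{equation}\label{einner}
\varphi\circ\Ad_h=e^{-c(h)}\varphi\qquad\text{for }h\in\Gamma_x.
\end{equation}
For modular theory and direct integrals we refer to \cite{Ta}.

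\section{KMS weights and invariant subalgebras}

This section contains two general results on weights.

\begin{prop}\label{psub}
Let $\psi$ be an n.s.f.\ weight on a von Neumann algebra $M$, with modular group $\sigma$. Let $\mathcal D\subseteq M$ be a $\sigma$-invariant $C^*$-subalgebra on which $\sigma$ is point-norm continuous. If $\mathcal D$ is contained in the norm closure of $\N_\psi$, then $\psi|_{\mathcal D}$ is densely defined.
\end{prop}

\begin{proof}
The crossed product $M\rtimes_\sigma\R$ is generated by $M$ and unitaries $e^{it\hh}$ that implement $\sigma_t$. Let $T$ be the operator valued weight onto $M$ obtained by integrating the dual action, normalised so that $T(g(\hh))=\int g$. There is an n.s.f.\ trace $\tau$ with $\psi\circ T=\tau(e^{\hh/2}\,\cdot\,e^{\hh/2})$ \cite[Chapter XII]{Ta}. For $g\in C_c^\infty(\R)$ write $g(\hh)=\int\hat g(t)e^{it\hh}dt$. Then
\begin{equation}\label{eT}
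T\big(g_1(\hh)\,x\,g_2(\hh)\big)=2\pi\int\hat g_1(t)\hat g_2(-t)\sigma_t(x)\,dt\qquad\text{for }x\in M.
\end{equation}
So for real $g$ and $x\in\N_\psi$ we have
\[
\tau\big(g(\hh)x^*xg(\hh)\big)=\psi(x^*x)\int e^{-u}g(u)^2\,du<\infty.
\]
The closed span $\hat{\mathcal D}$ of the elements $g_1(\hh)dg_2(\hh)$, $d\in\mathcal D$, is a $C^*$-algebra, being the image of $\mathcal D\rtimes_\sigma\R$. By the last estimate it lies in the norm closure of the two-sided ideal $\N_\tau$. A dense ideal contains the Pedersen ideal, so $\tau((z-\varepsilon)_+)<\infty$ for $z\in\hat{\mathcal D}_+$ and $\varepsilon>0$.

Fix a real $g\in C_c^\infty(\R)$ with $\int g^2=1$ and put $\Theta(z)=T(g(\hh)zg(\hh))$. This is a positive contraction. It maps $\hat{\mathcal D}$ into $\mathcal D$ by \eqref{eT}, and
\[
\psi(\Theta(z))\le\sup_u\big(e^ug(u)^2\big)\,\tau(z)\qquad\text{for }z\ge0.
\]
Given $d\in\mathcal D_+$, take $z=g_1(\hh)dg_1(\hh)$ with $g_1$ real and equal to $1$ on the support of $g$. As $\varepsilon\to0$, the elements $\Theta((z-\varepsilon)_+)\in\mathcal D_+$ have finite weight and converge to $\Theta(z)=2\pi\int|\hat g(t)|^2\sigma_t(d)\,dt$. Replacing $g$ by $n^{-1/2}g(\cdot/n)$ makes the last element converge to $d$ as $n\to\infty$.
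\end{proof}

\begin{lemma}\label{luniq}
Let $\varphi$ and $\varphi'$ be KMS weights for the same flow on a $C^*$-algebra $\mathcal C$, and let $S\subseteq\mathcal C$ have dense linear span. If $\varphi(b^*db)=\varphi'(b^*db)<\infty$ for all $b\in S$ and $d\in\mathcal C_+$, then $\varphi=\varphi'$.
\end{lemma}

\begin{proof}
We may assume $\chi=\varphi+\varphi'\ne0$. Put $M=\pi_\chi(\mathcal C)''$. The normal extensions of $\varphi$ and $\varphi'$ to $M$ have central supports, and on these supports they have the same modular group as $\tilde\chi$. By \cite{PT} there is a central element $0\le Z\le1$ of $M$ with $\varphi=\tilde\chi(Z\pi_\chi(\cdot))$ and $\varphi'=\tilde\chi((1-Z)\pi_\chi(\cdot))$.

A finite weight is bounded, so $S\subseteq\N_\chi$. For $b\in S$ the normal functional $m\mapsto\tilde\chi\big((2Z-1)\pi_\chi(b)^*m\pi_\chi(b)\big)$ vanishes on $\pi_\chi(\mathcal C)$, and hence on $M$. Taking $m=2Z-1$ gives $(2Z-1)\pi_\chi(b)=0$. Thus $Z=1/2$.
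\end{proof}

\section{Plaques and quasi-invariant measures}\label{splaque}

\begin{defn}\label{dplaque}
A \emph{plaque system} consists of a standard Borel space $Q$ and Borel maps $o:Q\to X$, $p:X\to Q$ and $\ell:X\to\G$, with $\ell(y)\in\G^y_{o(p(y))}$, such that the following hold for $L=\{g\in\G:p(r(g))=p(s(g))\}$.
\begin{enumerate}
\item[(a)] Each orbit contains $o(q)$ for only countably many $q$.
\item[(b)] $Q$ has a countable Borel partition $\{Q_n\}$ with each $\ell(p^{-1}(Q_n))$ bounded.
\item[(c)] $X$ has a countable Borel partition $\{Y_n\}$, and there are open sets $U_n\supseteq Y_n$ in $\G$, such that $U_n\cap r^{-1}(Y_n)\cap s^{-1}(Y_n)\subseteq L$.
\end{enumerate}
The sets $V_q=p^{-1}(q)$ are the \emph{plaques}.
\end{defn}

By (a), the set $R$ of pairs $(q',q)$ with $o(q')$ and $o(q)$ in the same orbit is a countable Borel equivalence relation. We fix a Borel choice of $\gamma(q',q)\in\G_{o(q)}^{o(q')}$ with $\gamma(q,q)=o(q)$ and $\gamma(q,q')=\gamma(q',q)^{-1}$.

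\begin{lemma}\label{lplaque}
There is a sequence of plaque systems whose subgroupoids $L$ cover $\G$.
\end{lemma}

\begin{proof}
Let $X_0\subseteq X$ be compact, let $U=U^{-1}$ be a bounded open set containing $X_0$, and let $K\supseteq U\cup U^2$ be compact. Fix countable bases for $\G$ and $X$, and let $x\in X_0$. Cover $K\cap\Gamma_x$ by basic open sets $O_1,\dots,O_k$ that meet $\Gamma_x$ and satisfy $O_jO_j^{-1}\subseteq U$. The set $(r,s)(K\setminus\bigcup_jO_j)$ is compact and does not contain $(x,x)$, so it is disjoint from $W\times W$ for some basic neighbourhood $W$ of $x$. Put
\[
Y=X_0\cap W\cap\bigcap_jr(O_j\cap\Iso).
\]
This set contains $x$ and is $\sigma$-compact, and only countably many such sets occur.

Suppose that $g\in K$ and $r(g),s(g)\in Y$. Then $g\in O_j$ for some $j$, and there is an $h\in O_j\cap\Gamma_{s(g)}$. The arrow $gh^{-1}\in U$ has the same range and source as $g$. Hence
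\[
(r,s)(K)\cap(Y\times Y)=(r,s)(U)\cap(Y\times Y).
\]
Since $U^2\subseteq K$, this is a closed equivalence relation on $Y$.

Letting $X_0$ vary, we obtain compact sets $Y_n'$ that cover $X$ and bounded open sets $U_n\supseteq Y_n'$, such that $(r,s)(U_n)$ restricts to a closed equivalence relation on $Y_n'$. Let $Q_n$ be its quotient space, which is compact and metrizable. Put $Q=\bigsqcup_nQ_n$, and let $o$ be a Borel choice of a point in each class. On $Y_n=Y_n'\setminus\bigcup_{m<n}Y_m'$ let $p$ be the quotient map to $Q_n$. Choose $\ell$ Borel on $Y_n$, with values in a finite union of compact metrizable sets that covers $U_n$. Then (b) and (c) hold. For (a), cover $\G_x\cap r^{-1}(Y_n')$ by countably many open sets $O$ with $OO^{-1}\subseteq U_n$, and observe that each $r(O\cap\G_x)$ meets at most one class in $Y_n'$.

We now have one plaque system. By \cite{FM}, $R$ is the union of the graphs of countably many Borel involutions $j$ of $Q$. Fix a Borel linear order on $Q$, and merge $V_q$ with $V_{jq}$ by putting
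\[
Q^j=\{q:q\le jq\},\qquad p^j(y)=\min\{p(y),jp(y)\},\qquad \ell^j(y)=\ell(y)\gamma(p(y),p^j(y)).
\]
Conditions (a) and (c) persist. For (b), partition $Q^j$ according to which sets $Q_n$ contain $q$ and $jq$, and which member of a countable compact cover of $\G$ contains $\gamma(jq,q)$. The subgroupoids of these systems cover $\G$.
\end{proof}

Fix a plaque system. We write $\Gamma_q,\eta_q,E_q$ for $\Gamma_{o(q)},\eta_{o(q)},E_{o(q)}$, and $\gamma$ for $\gamma(q',q)$. Each arrow has a unique expression
\begin{equation}\label{ecoord}
g=\ell(y')\,\gamma\,h\,\ell(y)^{-1},\qquad (q',q)\in R,\quad y'\in V_{q'},\quad h\in\Gamma_q,\quad y\in V_q.
\end{equation}
The measure $\lambda_{o(q)}$ is invariant under right translation by $\Gamma_q$. On $\{\ell(y)h:y\in V_q,\ h\in\Gamma_q\}$ it is therefore the product of a measure $m_q$ on $V_q$ and $\delta^{-1}\eta_q$. By (b), $m_q$ is finite. Translating by $\gamma$ gives
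\begin{equation}\label{elambda}
d\lambda_{o(q)}(\ell(y')\gamma h)=\delta(\gamma h)^{-1}\,dm_{q'}(y')\,d\eta_q(h).
\end{equation}
Put $Q_+=\{q:m_q\ne0\}$. By (a) and \eqref{elambda}, every orbit meets $o(Q_+)$. From now on we restrict $R$ to $Q_+$. For a $\sigma$-finite measure $\theta$ on $Q_+$ put $\mu_\theta=\int m_q\,d\theta(q)$, and define measures on $R$ by
\[
\int F\,d\theta_r=\int\sum_qF(q',q)\,d\theta(q'),\qquad\int F\,d\theta_s=\int\sum_{q'}F(q',q)\,d\theta(q).
\]

\begin{lemma}\label{lmeas}
Every quasi-invariant measure is equivalent to $\mu_\theta$ for a measure $\theta$ with $\theta_r\sim\theta_s$. Put $D_\theta=d\theta_r/d\theta_s$. In the coordinates \eqref{ecoord}, the measure $\mu_\theta$ has
\[
d\nu=d\theta_r(q',q)\,dm_{q'}(y')\,d\eta_q(h)\,dm_q(y),\qquad D(g)=D_\theta(q',q)\,\delta(\gamma h).
\]
\end{lemma}

\begin{proof}
We may take the given measure $\mu$ to be finite. Let $Z=p^{-1}(Q\setminus Q_+)$. By (a), \eqref{elambda} and right invariance, $\lambda_x(r^{-1}(Z))=0$ for all $x$. So $r^{-1}(Z)$ is null for $\nu^{-1}$, hence for $\nu$, and $\mu(Z)=0$. Disintegrate $\mu=\int\mu_q\,d\theta(q)$ over $\theta=p_*\mu$. The measure $\lambda^{y'}$ is the left translate of $\lambda^{o(q)}$ by $\ell(y')\gamma$, and $\lambda_y$ is the right translate of $\lambda_{o(q)}$ by $\ell(y)^{-1}$. Therefore
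\begin{align*}
d\nu&=d\theta_r(q',q)\,d\mu_{q'}(y')\,d\eta_q(h)\,dm_q(y),\\
d\nu^{-1}&=\delta(\gamma h)^{-1}\,d\theta_s(q',q)\,dm_{q'}(y')\,d\eta_q(h)\,d\mu_q(y).
\end{align*}
As these are equivalent, $\theta_r\sim\theta_s$. On the diagonal of $R$ we get $\mu_q\times m_q\sim m_q\times\mu_q$, and so $\mu_q\sim m_q$, for a.e.\ $q$. The same formulas with $m_q$ in place of $\mu_q$ give the last assertion.
\end{proof}

\subsection{Matrices and columns}
Let $\tilde A$ be the norm closure of the image of $\Bc$ in $\prod_x\mathcal L(E_x)$. It carries the flow $\alpha$ and receives an equivariant homomorphism from $A$. By \eqref{elambda} and the substitution $h'=hk$ in a double integral over $\Gamma_q$, the formula
\[
\hat\xi(y')=\delta(\gamma)^{-1/2}\int_{\Gamma_q}\xi(\ell(y')\gamma h)u_h\,d\tilde\eta_q(h)
\]
satisfies $\ip\xi\zeta=\sum_{q'}\int\hat\xi(y')^*\hat\zeta(y')\,dm_{q'}(y')$. It identifies $E_q$ with $\bigoplus_{q'}L^2(m_{q'})\otimes C^*(\Gamma_q)$. For $a\in\tilde A$ let $a_{q'q}$ be the block of $a\in\mathcal L(E_q)$ that maps the summand $q$ to the summand $q'$. For $f\in\Bc$ this block has the bounded kernel
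\begin{equation}\label{ekernel}
f_{q'q}(y',y)=\delta(\gamma)^{-1/2}\int_{\Gamma_q}f(\ell(y')\gamma h\ell(y)^{-1})u_h\,d\tilde\eta_q(h).
\end{equation}
Thus $a_{q'q}\in\mathcal K(L^2(m_q),L^2(m_{q'}))\otimes C^*(\Gamma_q)$ for all $a\in\tilde A$. From \eqref{ekernel} and continuity we get
\begin{equation}\label{erules}
\begin{split}
(a^*)_{qq'}&=(\id\otimes\Ad_\gamma)\big((a_{q'q})^*\big),\\
\alpha_t(a)_{q'q}&=e^{itc(\gamma)}e^{itc\circ\ell}\,(\id\otimes\alpha_t)(a_{q'q})\,e^{-itc\circ\ell}.
\end{split}
\end{equation}

Let $\mathcal E$ be the closure of $\{(f,(f_x)_x):f\in\Bc\}$ in $\tilde A\times\prod_xE_x$, for the supremum norm. We write an element of $\mathcal E$ as $z$, and call the $z_x\in E_x$ its \emph{columns}. For example, if $a\in A$ and $f\in\Cc$, then $af\in\mathcal E$ with columns $af_x$. If $z\in\mathcal E$, and $\xi\in E_q$ is an elementary tensor in the summand $q'$, then
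\begin{equation}\label{ecol}
z\xi=\int_{V_{q'}}\delta(\ell(y'))^{1/2}\,(z_{y'}u_{\ell(y')\gamma})\,\hat\xi(y')\,dm_{q'}(y').
\end{equation}
For $z\in\Bc$ this is the definition of convolution rewritten with \eqref{elambda}. The general case follows by continuity, since $\delta\circ\ell$ is bounded on $V_{q'}$.

For $f\in\Cc$ and $b=P(k)$ with $k\in\Bc$, the function
\begin{equation}\label{efb}
(f\cdot b)(g)=\int f(gh)k(h^{-1})\,d\eta_{s(g)}(h)
\end{equation}
lies in $\Bc$ and has columns $f_xb_x$. By \eqref{ecol} it acts on $E_q$ as multiplication by $y'\mapsto\Ad_{\ell(y')\gamma}^{-1}(b_{y'})$ followed by $f$, so $\|f\cdot b\|\le\|f\|\|b\|$. Hence $f\cdot b\in\mathcal E$ is defined, with the same columns and bound, for all $b$ in the closure of $P(\Bc)$. That closure contains $wB$ for every bounded Borel function $w$ on $X$.

\section{Neshveyev's Theorem}

A \emph{Borel field of weights} is a family of weights $\varphi_x=\sum_{n=1}^\infty\omega_{n,x}$ on the algebras $C^*(\Gamma_x)$, where the $\omega_{n,x}$ are positive functionals and $x\mapsto\omega_{n,x}(b_x)$ is Borel for all $b\in B$. Fields over $Q$ are defined in the same way. By a monotone class argument, $\omega_{n,x}(P_x(f))$ is jointly Borel in $x$ and in any parameters on which $f\in\Bc$ depends in a Borel way. This gives the measurability of all integrands below.

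\begin{defn}\label{dadm}
Let $\mu$ be a $\sigma$-finite Borel measure on $X$ and let $\{\varphi_x\}$ be a Borel field of weights. The pair $(\mu,\{\varphi_x\})$ is \emph{$\beta$-admissible} if the following hold.
\begin{enumerate}
\item The measure $\mu$ is quasi-invariant, and $\varphi_x$ is a non-zero $\beta$-KMS weight on $C^*(\Gamma_x)$ for $\mu$-a.e.\ $x$.
\item For $\nu$-a.e.\ $g\in\G$,
\[
\varphi_{r(g)}\circ\Ad_g=\delta(g)D(g)^{-1}e^{-\beta c(g)}\,\varphi_{s(g)}.
\]
\item The weight $\varphi(b)=\int\varphi_x(b_x)\,d\mu(x)$ is densely defined on the isotropy algebra $B$.
\end{enumerate}
Two pairs are \emph{equivalent} if $\mu'=w\mu$ and $\varphi'_x=w(x)^{-1}\varphi_x$ a.e., for some Borel function $w:X\to(0,\infty)$.
\end{defn}

The three conditions depend only on the equivalence class. Condition (3) generalises the requirement in the \'etale case that $\mu$ be a Radon measure.

\begin{thm}[Neshveyev's Theorem for locally compact groupoids]\label{main}
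Let $\G$ be a second countable, locally compact, locally Hausdorff groupoid with Hausdorff unit space $X$ and a Haar system. Let $c:\G\to\R$ be a continuous homomorphism and let $\beta\in\R$.

The $\beta$-KMS weights for $\alpha^c$ on $C^*(\G)$ are in bijection with the equivalence classes of $\beta$-admissible pairs. The weight $\psi$ corresponding to $(\mu,\{\varphi_x\})$ is the unique $\beta$-KMS weight such that
\begin{equation}\label{emain}
\psi(f^*af)=\int_X\varphi_x\big(\ip{f_x}{af_x}\big)\,d\mu(x)
\end{equation}
for all $a\in C^*(\G)_+$ and $f\in\Cc$. In particular
\[
\psi(f^**f)=\int_X\varphi_x\big(P_x(f^**f)\big)\,d\mu(x).
\]
\end{thm}

\begin{proof}
The last formula follows from \eqref{emain} by letting $a$ run through an increasing approximate identity. We treat $\beta=1$ in Steps 1--4, and general $\beta$ in Step 5.

\step{Step 1: The weight defined by a field over $Q$.}
Fix a plaque system, a $\sigma$-finite measure $\theta$ on $Q_+$ and a Borel field of weights $\rho_q$ on $C^*(\Gamma_q)$. Choose Borel orthonormal bases $\{e_{q,i}\}_{i\ge1}$ of the spaces $L^2(m_q)$, padded with zeros and with $e_{q,1}\ne0$. Put $(\Tr\otimes\rho_q)(S)=\sum_i\rho_q(S_{ii})$. The function $\kappa=e^{-c\circ\ell/2}$ is bounded above and below on each $p^{-1}(Q_n)$. By Fatou's lemma,
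\begin{equation}\label{ePsi}
\Psi(a)=\int_Q(\Tr\otimes\rho_q)(\kappa a_{qq}\kappa)\,d\theta(q)
\end{equation}
defines a lower semicontinuous weight on $\tilde A$. Put
\begin{equation}\label{efield}
\mu=\mu_\theta,\qquad\varphi_y=\delta(\ell(y))\,e^{-c(\ell(y))}\,\rho_{p(y)}\circ\Ad_{\ell(y)}^{-1}.
\end{equation}
We claim that
\begin{equation}\label{eplanch}
\Psi(z^*z)=\int_X\varphi_x(\ip{z_x}{z_x})\,d\mu(x)\qquad\text{for }z\in\mathcal E.
\end{equation}
For $y\in V_q$ put $v(y)=\kappa(y)\delta(\ell(y))^{1/2}z_yu_{\ell(y)}\in E_q$, and let $v_i=\int e_{q,i}v\,dm_q$. By \eqref{ecol} the $i$th diagonal entry of $\kappa(z^*z)_{qq}\kappa$ is $\ip{v_i}{v_i}$. For a positive functional $\omega$ on $C^*(\Gamma_q)$, Parseval's identity gives
\[
\sum_i\omega(\ip{v_i}{v_i})=\int\omega(\ip{v(y)}{v(y)})\,dm_q(y).
\]
Summing, we get the same identity for $\rho_q$. By \eqref{etrans} we have $\rho_q(\ip{v(y)}{v(y)})=\varphi_y(\ip{z_y}{z_y})$, and \eqref{eplanch} follows. Taking $z=a^{1/2}f$, we see that the pull-back of $\Psi$ to $A$ satisfies \eqref{emain}.

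\step{Step 2: An admissible pair defines a KMS weight.}
Let $(\mu,\{\varphi_x\})$ be admissible and fix a plaque system. By Lemma \ref{lmeas} we may assume $\mu=\mu_\theta$ with $\theta_r\sim\theta_s$. Put
\[
\rho^y=\delta(\ell(y))^{-1}e^{c(\ell(y))}\varphi_y\circ\Ad_{\ell(y)},
\]
which for a.e.\ $y$ is a KMS weight on $C^*(\Gamma_{p(y)})$. By Lemma \ref{lmeas} and \eqref{einner}, condition (2) at the arrow \eqref{ecoord} is equivalent to
\begin{equation}\label{ecov}
\rho^{y'}\circ\Ad_\gamma=e^{-c(\gamma)}D_\theta(q',q)^{-1}\rho^y.
\end{equation}
On the diagonal of $R$ this says that $\rho^{y'}=\rho^y$. By Fubini's theorem, for a.e.\ $q$ the weight $\rho^y$ is $m_q$-a.e.\ equal to a single KMS weight $\rho_q$. Splitting the functionals $\omega_{n,x}$ into pieces of norm at most one and averaging over the plaques shows that $\{\rho_q\}$ can be taken to be a Borel field. Thus \eqref{efield} holds a.e., and \eqref{ecov} holds with $\rho_{q'},\rho_q$ for $\theta_r$-a.e.\ $(q',q)$. Let $\Psi$ be the weight \eqref{ePsi}. It is $\alpha$-invariant by \eqref{erules}.

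Let $a\in\tilde A$ be in $\Dom(\alpha_{-i/2})$ and put $a'=\alpha_{-i/2}(a)$. For $(q',q)\in R$ put $w=a_{q'q}\kappa$. Analytic continuation in \eqref{erules} shows that $w'=(\id\otimes\alpha_{-i/2})(w)$ is defined and that $\kappa a'_{q'q}=e^{c(\gamma)/2}w'$. We use in turn \eqref{erules}, then \eqref{ecov}, and then the KMS condition for $\rho_q$ on each matrix entry of $w$:
\begin{align*}
\Psi(a'a'^*)&=\int_R\big(\Tr\otimes(\rho_{q'}\circ\Ad_\gamma)\big)\big(\kappa a'_{q'q}(a'_{q'q})^*\kappa\big)\,d\theta_r\\
&=\int_R(\Tr\otimes\rho_q)(w'w'^*)\,D_\theta^{-1}\,d\theta_r
=\int_R(\Tr\otimes\rho_q)(w^*w)\,d\theta_s=\Psi(a^*a).
\end{align*}

It remains to show that the pull-back of $\Psi$ to $A$ is densely defined. Let $f\in\Cc$, let $w$ be a bounded Borel function on $X$, and let $b\in\N_\varphi\subseteq B$. By \eqref{eplanch}, the element $z=f\cdot(wb)$ satisfies
\[
\Psi(z^*z)\le\|w\|_\infty^2\,\|P(f^**f)\|\,\varphi(b^*b)<\infty.
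\]
By condition (3), it follows that $f\cdot(wb)\in\overline{\N_\Psi}$ for every $b\in B$.

Suppose that $f\in C_c(O)$ with $O$ open and Hausdorff. Let $K\subseteq O$ be the support of $f$ and put $Y=s(K)$. For each $\varepsilon>0$ there is a bounded open set $U\supseteq Y$ such that $|f(gh)-f(g)|<\varepsilon$ whenever $s(g)\in Y$ and $h\in U\cap\Gamma_{s(g)}$. Indeed, otherwise there are counterexamples $(g_n,h_n)$ with $h_n$ converging to a unit, and with one of $g_n$ and $g_nh_n$ converging in $K$. Then both converge to the same point of $O$, contradicting continuity on $O$.

Choose $k\ge0$ in $\Cc$ that vanishes off $U^{-1}$ and is at least $1$ near $Y$. Put $w(x)=\big(\int k(h^{-1})\,d\eta_x(h)\big)^{-1}$ on $Y$ and $w=0$ elsewhere. This function is bounded by \eqref{ehaar}. By \eqref{efb} we have $|f\cdot(wP(k))-f|\le\varepsilon$, and the supports stay in a fixed compact set as $U$ shrinks. Hence $f\in\overline{\N_\Psi}$.

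The image of $A$ therefore lies in the invariant $C^*$-algebra $\overline{\N_\Psi}\cap\overline{\N_\Psi}{}^*$. This algebra is the closed span of $\N_\Psi^*\N_\Psi$, so $\Psi$ is a KMS weight on it. Proposition \ref{psub}, applied in its GNS representation, shows that $\Psi$ is densely defined on the image of $A$. The pull-back $\psi$ is thus a KMS weight, and it satisfies \eqref{emain} by Step 1.

\step{Step 3: The weight and the pair determine each other.}
If two KMS weights $\psi,\psi'$ satisfy \eqref{emain} for the same pair, they are equal by Lemma \ref{luniq} applied to $S=\{af:a\in\N_{\psi+\psi'},\ f\in\Cc\}$.

Conversely, suppose that a KMS weight $\psi$ satisfies \eqref{emain} for two pairs whose fields consist a.e.\ of non-zero KMS weights. We show that the pairs are equivalent, without using conditions (2) and (3). Pass to the sum $\mu$ of the two measures and multiply the fields by the densities. We must show that the resulting fields $\varphi_x$ and $\varphi_x'$ agree $\mu$-a.e.

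Choose a countable set $S$ of elements $z=af$, with $a\in\N_\psi$ and $f\in\Cc$, whose columns span a dense subspace of every $E_x$. Note that $S\subseteq\N_\psi$. Replacing $f$ by $(\chi\circ s)f$ in \eqref{emain}, with $\chi\in C_c(X)$, shows that the finite measures $\varphi_x(\ip{z_x}{dz_x})\,d\mu(x)$ and $\varphi'_x(\ip{z_x}{dz_x})\,d\mu(x)$ coincide for $d\in A_+$. Since $A$ is separable, for a.e.\ $x$ and all $z\in S$ the numbers $\varphi_x(\ip{z_x}{z_x})$ and $\varphi_x'(\ip{z_x}{z_x})$ are finite and
\[
\varphi_x(\ip{z_x}{dz_x})=\varphi'_x(\ip{z_x}{dz_x})\qquad\text{for all }d\in A.
\]
Fix such an $x$. Both sides are bounded functionals of $d\in\mathcal L(E_x)$, and they are strongly continuous on bounded sets. By a monotone class argument they agree on $\Bc$. By \eqref{erank} and continuity they agree on $|\zeta\rangle\langle\zeta|$ for all $\zeta\in E_x$. Replacing $\zeta$ by $\zeta e^{1/2}$ with $e\in C^*(\Gamma_x)_+$, we get
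\[
\varphi_x(b^*eb)=\varphi_x'(b^*eb)<\infty\qquad\text{for }b=\ip{\zeta}{z_x}.
\]
These elements $b$ span a dense subspace of $C^*(\Gamma_x)$, so $\varphi_x=\varphi_x'$ by Lemma \ref{luniq}.

\step{Step 4: Every KMS weight comes from an admissible pair.}
The zero weight corresponds to $\mu=0$. Let $\psi\ne0$ and put $M=\pi_\psi(A)''$. Countably many cyclic subspaces, generated by the GNS vectors of a dense sequence in $\N_\psi$, give a faithful normal representation of $M$ on a separable space $H$. Let $\pi$ be the resulting representation of $A$ and disintegrate it as in \eqref{edis}. After discarding an invariant set we have $H_x\ne0$ a.e. The flow extends to $M$, and $\alpha_t(\pi(f))=\pi(e^{itc}f)$ for $f\in\Bc$ by a monotone class argument. Bounded Borel functions on $X$ act as fixed elements of $M$, so they lie in the centralizer of $\tilde\psi$.

Fix a plaque system, and arrange $\mu=\mu_\theta$ by Lemma \ref{lmeas}. Put $H_q=H_{o(q)}$, let $U_q$ be the representation of $C^*(\Gamma_q)$ on $H_q$, and put $N_q=U_q(C^*(\Gamma_q))''$. The unitaries $U_{\ell(y)}^{-1}$ identify $H$ with $\int^\oplus L^2(m_q)\otimes H_q\,d\theta(q)$. By \eqref{edis}, \eqref{ekernel} and Lemma \ref{lmeas},
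\begin{equation}\label{ediag}
\pi(f1_L)=\int^\oplus(\id\otimes U_q)(f_{qq})\,d\theta(q)\qquad\text{for }f\in\Bc.
\end{equation}
Take $f(\ell(y')h\ell(y)^{-1})=v'(y')\overline{v(y)}k(h)$, where $k\in\Bc$ and $v,v'$ are bounded Borel functions supported in some $p^{-1}(Q_n)$. Then \eqref{ediag} is the operator
\begin{equation}\label{egen}
\int^\oplus|v'_q\rangle\langle v_q|\otimes U_q(b_{o(q)})\,d\theta(q),\qquad b=P(k),\quad v_q=v|_{V_q},\quad v'_q=v'|_{V_q}.
\end{equation}
The span of these operators is stable under $L^\infty(Q,\theta)$, and countably many of them generate $B(L^2(m_q))\bar\otimes N_q$ in every fibre. So the operators \eqref{ediag} generate
\[
M_L=\int^\oplus B(L^2(m_q))\bar\otimes N_q\,d\theta(q),
\]
which is therefore an $\alpha$-invariant von Neumann subalgebra of $M$.

\smallskip
\emph{The weight $\tilde\psi$ is semifinite on $M_L$.} Let $Y_n$ and $U_n$ be the sets in Definition \ref{dplaque}(c). Let $\mathcal D_n$ be the $C^*$-algebra generated by the operators $1_{Y_n}\pi(f)1_{Y_n}$, where $f\in\Cc$ vanishes off $U_n$. By (c) it is contained in $M_L$. It is $\alpha$-invariant, and $\alpha$ is point-norm continuous on it. It lies in the norm closure of $\N_{\tilde\psi}$, because $\psi$ is densely defined and $1_{Y_n}$ is in the centralizer. By Proposition \ref{psub}, $\tilde\psi$ is densely defined on $\mathcal D_n$.

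Suppose that $\xi\in1_{Y_n}H$ is annihilated by $\mathcal D_n$. If $f\in C_c(O)$ and $OO^{-1}\subseteq U_n$, then $\|\pi(f^*)\xi\|^2=\ip{\pi(f*f^*)\xi}{\xi}=0$. Such sets $O$ cover $r^{-1}(U_n\cap X)$. By a partition of unity, $\pi(f^*)\chi\xi=0$ for all $f\in\Cc$ and $\chi\in C_c(U_n\cap X)$, and so $\xi=0$. Hence the weak closure of the left ideal $\N_{\tilde\psi}\cap M_L$ contains every $1_{Y_n}$. It is therefore all of $M_L$.

\smallskip
\emph{The conditional expectation.} By Takesaki's theorem \cite[Theorem IX.4.2]{Ta} there is a normal conditional expectation $\mathbb E:M\to M_L$ with $\tilde\psi\circ\mathbb E=\tilde\psi$. A finite Borel partition of $Q$ gives central projections $p_j$ of $M_L$, so $\mathbb E(m)=\mathbb E(\sum_jp_jmp_j)$ for $m\in M$. Along a refining sequence of partitions that separates points, $\sum_jp_j\pi(f)p_j$ converges boundedly and weakly to $\pi(f1_L)$, by \eqref{edis} and dominated convergence. Thus $\mathbb E(\pi(f))=\pi(f1_L)$. By \eqref{ediag} and norm continuity,
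\begin{equation}\label{eexp}
\psi(a)=\tilde\psi\Big(\int^\oplus(\id\otimes U_q)(a_{qq})\,d\theta(q)\Big)\qquad\text{for }a\in A_+.
\end{equation}

\smallskip
\emph{The field.} Define an n.s.f.\ weight on $M_L$ by $\psi_1=\tilde\psi(\kappa^{-1}\cdot\kappa^{-1})$, working separately on the central summands given by the sets $Q_n$. Its modular group is $\Ad(e^{itc\circ\ell})\circ\alpha_{-t}$. By \eqref{erules} it acts on \eqref{egen} by replacing $b$ with $\alpha_{-t}(b)$. By normality, this remains true when $b$ is a bounded Borel function $Q\to B$ and $v_q,v'_q$ are any bounded Borel sections of the field $L^2(m_q)$. Letting $b$ run through an approximate identity shows that the matrix units $e_{ij}=\int^\oplus|e_{q,i}\rangle\langle e_{q,j}|\otimes1\,d\theta$ lie in the centralizer of $\psi_1$. Hence
\[
\psi_1(S)=\sum_i\tilde\rho(S_{ii}),\qquad\text{where }\tilde\rho(m)=\psi_1(e_{11}\otimes m).
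\]
Here $\tilde\rho$ is an n.s.f.\ weight on $N=\int^\oplus N_q\,d\theta$. Its modular group maps $\int^\oplus U_q(b(q))\,d\theta$ to $\int^\oplus U_q(\alpha_{-t}(b(q)))\,d\theta$, where $b(q)\in B$ is evaluated at $o(q)$.

Write $\tilde\rho$ as a countable sum of vector functionals $\ip{\,\cdot\,\xi_n}{\xi_n}$, and define a Borel field by
\[
\rho_q=\sum_n\ip{U_q(\cdot)\xi_n(q)}{\xi_n(q)}.
\]
It is non-zero a.e., since $\tilde\rho$ is faithful. Now \eqref{eexp} says that $\psi$ is the pull-back of the weight \eqref{ePsi}. By Step 1, $\psi$ satisfies \eqref{emain} for the pair \eqref{efield}.

\smallskip
\emph{Condition (3).} For $a\in\N_\psi$ and $f,f'\in\Cc$, the element $b=\ip{f'}{af}$ of $B$ satisfies $b^*b\le\|P(f'^**f')\|\ip{af}{af}$. Since $af\in\N_\psi$, formula \eqref{emain} gives $b\in\N_\varphi$. The closed span of these elements contains $P(f'^**a*f)$ for all $a\in\Cc$, and hence contains $P(\Cc)$. A closed left ideal that contains a self-adjoint set of generators of $B$ is equal to $B$. So (3) holds. Using a dense sequence in $\N_\varphi$ we also see that $\rho_q$ is densely defined for a.e.\ $q$.

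\smallskip
\emph{Condition (1).} Regard $\rho_q$ as a weight on $B$. The set of triples $(q,b,b')\in Q\times B\times B$ with
\[
b'=\alpha_{-i/2}(b)\qquad\text{and}\qquad\rho_q(b^*b)\ne\rho_q(b'b'^*)
\]
is Borel. Suppose that its projection to $Q$ is not null. The Jankov--von Neumann theorem gives a Borel selection $(b(q),b'(q))$ over a set $F$ of finite positive measure. After shrinking $F$, both $b(q)$ and $b'(q)$ are bounded, the inequality has a fixed direction, and its smaller side is bounded. Then $m=\int^\oplus_FU_q(b(q))\,d\theta$ and $m'=\int^\oplus_FU_q(b'(q))\,d\theta$ satisfy $m'=\sigma^{\tilde\rho}_{i/2}(m)$, but $\tilde\rho(m^*m)\ne\tilde\rho(m'm'^*)$. This contradicts the KMS condition for $\tilde\rho$.

The same argument gives $\rho_q\circ\alpha_t=\rho_q$ for a.e.\ $q$ and all rational $t$, and then for all $t$ by lower semicontinuity. So for a.e.\ $q$ the weight $\rho_q$ is a KMS weight on $B$, and hence on its quotient $C^*(\Gamma_q)$. This proves (1).

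\smallskip
\emph{Condition (2).} By \eqref{efield} and \eqref{ecov}, condition (2) holds for $\nu$-a.e.\ $g\in L$. Now carry out the construction for each of the plaque systems in Lemma \ref{lplaque}. By Step 3 the resulting pairs are all equivalent. The subgroupoids $L$ cover $\G$, so (2) holds $\nu$-a.e.\ on $\G$.

\step{Step 5: General $\beta$.}
For $\beta\ne0$, apply the case $\beta=1$ to $\beta c$. For $\beta=0$, first apply it to the zero homomorphism, which describes all densely defined lower semicontinuous traces. If the trace $\psi$ corresponds to $(\mu,\{\varphi_x\})$, then by \eqref{emain} the trace $\psi\circ\alpha^c_t$ corresponds to $(\mu,\{\varphi_x\circ\alpha^c_t\})$. Using rational $t$ and lower semicontinuity, we conclude that $\psi$ is invariant if and only if almost every $\varphi_x$ is invariant.
\end{proof}

\begin{remark}\label{rsharp}
The differences from the \'etale statement are necessary, and so is some countability assumption beyond $\sigma$-compactness.

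(i) Let $\G=\R$, and let $\psi(a)=\int a(u)e^{|u|}\,du$ on $C^*(\R)\cong C_0(\R)$. If $f\in C_c(\R)$ and $\psi(f^**f)<\infty$, then $f$ is real analytic and hence zero. So the values on $\Cc$ do not distinguish $\psi$ from $2\psi$, and the element $a$ in \eqref{emain} cannot be left out.

(ii) The Plancherel weight of the $ax+b$ group shows that $\varphi_x$ need not be bounded or tracial, and that $c$ need not vanish on the isotropy when $\beta\ne0$.

(iii) Let $\Gamma=(\mathbb Z/2)^{[0,1]}$, with coordinate characters $\chi_x$, and let $\G$ be the compact group bundle $[0,1]\times\Gamma$. Then $\psi(a)=\sum_xa(x,\chi_x)$ is a densely defined lower semicontinuous trace on $C^*(\G)=C_0([0,1]\times\hat\Gamma)$. Formula \eqref{emain} would force $\mu$ to have an atom at every point, so it holds for no $\sigma$-finite $\mu$.
\end{remark}

When the isotropy groups are uniformly discrete, these complications disappear. The hypothesis of the next corollary holds for \'etale groupoids, for principal groupoids and for holonomy groupoids of foliations. For Hausdorff \'etale groupoids the corollary is \cite[Theorem 6.3]{Ch}. For principal groupoids it shows that the weights in \cite[Proposition II.5.4]{Re1} account for all KMS weights.

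\begin{cor}\label{cdisc}
Assume that $X$ is open in $\Iso$. The $\beta$-KMS weights on $C^*(\G)$ are in bijection with the pairs $(\mu,\{\varphi_x\})$, with fields identified when they agree a.e., in which
\begin{enumerate}
\item $\mu$ is a quasi-invariant Radon measure with Radon--Nikodym cocycle $e^{-\beta c}$, and
\item $\{\varphi_x\}$ is a Borel field of $\beta$-KMS states with $\varphi_{r(g)}\circ\Ad_g=\varphi_{s(g)}$ for $\nu$-a.e.\ $g$.
\end{enumerate}
For all $f\in\Cc$ the corresponding weight satisfies
\[
\psi(f^**f)=\int_X\sum_{h\in\Gamma_x}(f^**f)(h)\,\varphi_x(u_h)\,d\mu(x)<\infty.
\]
\end{cor}

\begin{proof}
Choose $C$ with $C\cap\Iso=X$. Then $\eta_x$ is counting measure, $\delta=1$, and $C_c(X)\subseteq B$ contains an approximate identity for $B$. A densely defined weight on a unital algebra is bounded, so each admissible pair is equivalent to exactly one whose field consists of states. For that pair, evaluating Definition \ref{dadm}(2) at the unit gives $D=e^{-\beta c}$.

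If $\mu$ is Radon then $BC_c(X)\subseteq\N_\varphi$, so Definition \ref{dadm}(3) holds. Conversely, assume that it holds and let $Y\subseteq X$ be compact. There is a $b\in\N_\varphi$ with $\|b_x-1\|\le1/2$ on $Y$, and then $\mu(Y)\le4\varphi(b^*b)<\infty$.
\end{proof}

Next we identify the KMS states. By left invariance, $\lambda^x|_{\Gamma_x}=\varepsilon(x)\eta_x$ for a number $\varepsilon(x)\ge0$. We write $\|\psi\|=\sup\{\psi(a):0\le a\le1\}$.

\begin{cor}\label{cstate}
In Theorem \ref{main} we have
\[
\|\psi\|=\int_X\varepsilon(x)^{-1}\|\varphi_x\|\,d\mu(x),
\]
with $0^{-1}=\infty$. In particular, the $\beta$-KMS states correspond to the admissible pairs for which this integral is $1$.
\end{cor}

\begin{proof}
Replacing $c$ by $\beta c$, we may assume $\beta=1$. Evaluating \eqref{ePsi} on an increasing approximate identity gives $\|\psi\|=\int\Tr_q(\kappa^2)\|\rho_q\|\,d\theta(q)$, where $\Tr_q$ is the trace on $L^2(m_q)$. We have
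\[
\Tr_q(\kappa^2)=\int\kappa(y)^2\,m_q(\{y\})^{-1}\,dm_q(y),
\]
both sides being infinite unless $m_q$ is atomic. Translating $\lambda_y|_{\Gamma_y}$ by $\ell(y)$ gives $m_q(\{y\})=\varepsilon(y)/\delta(\ell(y))$. Now use \eqref{efield}.
\end{proof}

\begin{cor}\label{cquot}
Let $J\subseteq C^*(\G)$ be a closed $\alpha$-invariant ideal, and let $J_x\subseteq C^*(\Gamma_x)$ be the closed span of $\ip{E_x}{JE_x}$. The $\beta$-KMS weights on $C^*(\G)/J$ correspond to the classes of admissible pairs with $\varphi_x$ vanishing on $J_x$ for a.e.\ $x$.
\end{cor}

\begin{proof}
By lower semicontinuity, $\psi$ vanishes on $J$ if and only if $\psi(f^*af)=0$ for all $a\in J_+$ and $f\in\Cc$. By \eqref{emain}, separability and lower semicontinuity, this means that for a.e.\ $x$ we have $\varphi_x(\ip{\xi}{a\xi})=0$ for all $a\in J_+$ and $\xi\in E_x$. By the Cauchy--Schwarz inequality, this holds exactly when the closed left ideal $\{b:\varphi_x(b^*b)=0\}$ contains $J_x$.
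\end{proof}

This applies to $C^*_r(\G)$, where $J_x=0$ whenever $\Gamma_x$ is amenable. It also covers twisted groupoid $C^*$-algebras, because a twist $\Sigma$ over $\G$ is itself a groupoid to which Theorem \ref{main} applies, and $C^*(\G;\Sigma)$ is a direct summand of $C^*(\Sigma)$.

\section{A refinement for abelian group actions}

A KMS weight is \emph{extremal} if in every decomposition of it as a sum of two KMS weights, the summands are multiples of it. By Step 3 above, adding weights corresponds to adding their fields over a common measure, where a field is now allowed to vanish. Theorem \ref{main} can therefore be used to find the extremal weights.

Let $\Lambda$ be a second countable locally compact abelian group acting on $X$, and let $\G=\Lambda\ltimes X$. Take $C=C_0\times X$ with $C_0$ a compact neighbourhood of the identity. Then $\eta_x$ depends only on the stabiliser $\Lambda_x$, we have $\delta=1$, and each $\Ad_g$ is the identity. The map $x\mapsto\Lambda_x$ is Borel and invariant, so for an ergodic measure $\mu$ it is a.e.\ equal to a single closed subgroup $K_\mu$. For discrete $\Lambda$ the next result is a case of \cite[Corollary 7.5]{Ch}.

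\begin{thm}\label{tab}
Let $\beta\ne0$. The non-zero extremal $\beta$-KMS weights for $\alpha^c$ on $C_0(X)\rtimes\Lambda$ are in bijection with the pairs $(\mu,\chi)$, where $\mu$ is a non-zero ergodic Radon measure with Radon--Nikodym cocycle $e^{-\beta c}$ and $\chi$ is a character of $K_\mu$. The weight is given by \eqref{emain} with $\varphi_x=\chi$.
\end{thm}

\begin{proof}
We first show that if $\Lambda_x=K$ a.e.\ and $\varphi_x=\chi\in\hat K$, then Definition \ref{dadm}(3) holds if and only if $\mu$ is Radon. On $\{x:\Lambda_x=K\}$, the function $x\mapsto\chi(P_x(f))$ agrees with $x\mapsto\int_Kf(h,x)\chi(h)\,d\eta_K(h)$. As $f$ runs through $\Cc$, the latter functions run through $C_c(X)$. The claim follows as in the proof of Corollary \ref{cdisc}.

Let $(\mu,\{\varphi_x\})$ correspond to a non-zero extremal weight. Restriction to an invariant Borel set preserves admissibility, so $\mu$ is ergodic. Put $K=K_\mu$. By \eqref{einner} applied to $\beta c$, the homomorphism $c$ vanishes on almost every isotropy group. Thus $\varphi_x$ is simply a Radon measure on $\hat K$. For a Borel set $F\subseteq\hat K$, the field $1_F\varphi_x$ is admissible or a.e.\ zero, by ergodicity. By extremality one of the fields $1_F\varphi_x$ and $1_{\hat K\setminus F}\varphi_x$ vanishes a.e. Letting $F$ run through a countable basis, we find a single $\chi$ with $\varphi_x=w(x)\chi$ a.e. Absorb $w$ into $\mu$. Then Definition \ref{dadm}(2) says that $D=e^{-\beta c}$, and (3) says that $\mu$ is Radon.

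Conversely, let $(\mu,\chi)$ be as in the statement, and write $\mu=w\mu_\theta$ as in Lemma \ref{lmeas}. On $L$ that lemma gives $D(g)=w(y')/w(y)$, which does not depend on $h$. As $D=e^{-\beta c}$, it follows that $c$ vanishes on almost every isotropy group. Hence $(\mu,\{\chi\})$ is admissible. The field of any summand of the corresponding weight has the form $w_1(x)\chi$ with $0\le w_1\le1$. By Definition \ref{dadm}(2), $w_1$ is a.e.\ invariant, so it is constant by ergodicity. The weight is therefore extremal. Distinct pairs $(\mu,\chi)$ are inequivalent, so they give distinct weights.
\end{proof}

\end{document}
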